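\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Par}{\mathsf P_*}
\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Modularity of random graphs and spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
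We prove that the modularity of the Erd\H{o}s--R\'enyi graph $G(n,p)$ is $(\Q+o(1))\sqrt{(1-p)/(np)}$ whenever $np(1-p)\to\infty$, and that the same constant $\Q$ governs random regular graphs of large degree. The constant is the ground state energy of a centered Potts spin glass, and is given by a Parisi-type formula. We also prove that it is attained by partitions with a bounded number of parts, which answers a question of McDiarmid and Skerman. The proofs combine the Gaussian comparison method of \cite{DMS,Sen} with a cavity argument that rules out small parts.
\end{abstract}

\maketitle

\section{Introduction}

Modularity, introduced by Newman and Girvan \cite{NG}, is the objective behind some of the most widely used algorithms for clustering networks \cite{BGLL}. It is NP-hard to maximize in the worst case \cite{Bra}. Its value is also delicate to interpret, since fluctuations alone give a random graph substantial modularity \cite{GSA}. The value on a random graph is therefore the natural baseline for deciding whether a network has communities. As for many optimization problems on random instances, the first precise predictions came from the theory of spin glasses.

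Let $G$ be a graph on $[n]$ with $m\ge1$ edges. For $S\subseteq[n]$, let $e(S)$ be the number of edges inside $S$ and $\vol(S)$ the sum of the degrees in $S$. A coloring $\sigma\in[k]^n$, with possibly empty classes $V_1,\dots,V_k$, has score
\[
q_\sigma(G)=\sum_{a=1}^k\Big(\frac{e(V_a)}{m}-\frac{\vol(V_a)^2}{4m^2}\Big).
\]
We set $q_{\le k}(G)=\max_{\sigma\in[k]^n}q_\sigma(G)$. The modularity of $G$ is $q^*(G)=\max_k q_{\le k}(G)$. Using non-rigorous results on Potts glasses, Reichardt and Bornholdt \cite{RB} predicted that
\begin{equation}\label{eq:RB}
q^*(G(n,p))\approx 0.97\sqrt{\frac{1-p}{np}},
\end{equation}
and that the optimum is reached with five parts, however large the graph.

McDiarmid and Skerman \cite{MS20} proved that $q^*(G(n,p))$ has order $(np)^{-1/2}$ when $1/n\le p\le0.99$. For large average degree $d=np=o(n)$, the best explicit constants that we know of in front of $d^{-1/2}$ are $\Par\approx0.763$ from below and $(3+2\sqrt2)/2\approx2.91$ from above \cite{RS}. Here $\Par$ is the ground state energy of the Sherrington--Kirkpatrick (SK) model. For random $d$-regular graphs, the corresponding constants are $\Par$ and $2$ \cite{MS18,PPR}. The lower bounds use only bisections, and rest on \cite{DMS}.

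This leaves two questions. The first is whether a sharp constant as in \eqref{eq:RB} exists. The second, raised in \cite{MS20}, is whether some fixed number of parts achieves the modularity up to a factor $1-o(1)$. Dinh and Thai \cite{DT} showed that every graph satisfies
\begin{equation}\label{eq:DT}
(1-1/k)\,q^*(G)\le q_{\le k}(G)\le q^*(G).
\end{equation}
The loss in \eqref{eq:DT} vanishes only as $k\to\infty$, and it cannot be avoided for general graphs. We answer both questions in the affirmative.

\begin{thm*}
There are a constant $\Q>0$ and an integer $k_*$ such that, if $np(1-p)\to\infty$, then
\[
\sqrt{\frac{np}{1-p}}\;q^*(G(n,p))\to\Q
\qquad\text{and}\qquad
\frac{q_{\le k_*}(G(n,p))}{q^*(G(n,p))}\to1
\]
in probability.
\end{thm*}

This follows from more precise results, which we now describe. Our starting point is the principle of Dembo, Montanari and Sen \cite{DMS}, put in general form by Sen \cite{Sen}: at large degree, an optimization problem on a random graph can be replaced by a Gaussian one. To define the Gaussian problem for modularity, let $\Pi=I-\one\one^{\sf T}/n$. For a symmetric $n\times n$ matrix $X$, set
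\begin{equation}\label{eq:def}
\En_X(S)=\ip{\Pi\one_S}{X\Pi\one_S},\qquad
H_X(\sigma)=\sum_{a=1}^k\En_X(V_a),\qquad
\Lambda_k(X)=\max_{\sigma\in[k]^n}H_X(\sigma).
\end{equation}
Let $W=(J+J^{\sf T})/\sqrt{2n}$, where $J$ has i.i.d.\ standard Gaussian entries. We drop $X$ from the notation when $X=W$. Define
\begin{equation}\label{eq:Q}
\Q_k=\lim_{n\to\infty}\frac1n\E\Lambda_k,\qquad \Q=\lim_{k\to\infty}\Q_k .
\end{equation}
Both limits exist by Lemma \ref{lem:exist}. Throughout, an event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\begin{thm}\label{thm:ER}
For every $k\ge2$ and $\ve>0$ there is $d_0$ such that the following holds. If $p=p(n)$ satisfies $np(1-p)\ge d_0$ and $G\sim G(n,p)$, then w.h.p.
\[
\Big|\sqrt{\frac{np}{1-p}}\,q_{\le k}(G)-\Q_k\Big|\le\ve,\qquad
\Big|\sqrt{\frac{np}{1-p}}\,q^*(G)-\Q\Big|\le\ve .
\]
\end{thm}

In general, the Gaussian problems attached to Erd\H{o}s--R\'enyi and random regular graphs differ by a term that accounts for degree fluctuations \cite{Sen}. The volume penalty in the modularity removes exactly this term, so the two ensembles have the same constant.

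\begin{thm}\label{thm:reg}
For every $k\ge2$ and $\ve>0$ there is $d_0$ such that the following holds. If $d\ge d_0$ is fixed and $G$ is a uniformly random $d$-regular graph on $[n]$, with $nd$ even, then w.h.p.
\[
|\sqrt d\,q_{\le k}(G)-\Q_k|\le\ve,\qquad |\sqrt d\,q^*(G)-\Q|\le\ve .
\]
\end{thm}

These theorems turn the question about the number of parts into a question about the nondecreasing sequence $(\Q_k)$. The next result is our main contribution.

\begin{thm}\label{thm:finite}
There is an integer $k_*$ such that $\Q_k=\Q$ for all $k\ge k_*$.
\end{thm}

The reason is as follows. In an optimal coloring, each vertex belongs to the class that exerts the largest field on it. A class of relative size $\alpha$ exerts an average field of order at most $\delta=\sqrt{\alpha\log(1/\alpha)}$ on its own vertices. Because of the projection $\Pi$, the fields at a vertex sum to zero. Hence a vertex in a very small class feels almost no field from any class, and deleting it barely changes the optimum. On the other hand, if there are four large classes, then inserting a new vertex gains less than $\delta$ only with probability $O(\delta^3)$. So $\alpha\lesssim\alpha^{3/2}$ up to logarithmic factors, and $\alpha$ cannot be small.

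\begin{remark}
The Lindeberg argument behind Theorem \ref{thm:ER} is that of \cite{DMS,Sen}, and Theorem \ref{thm:reg} is deduced from the comparison theorem for regular graphs in \cite{Sen}. In the Max $q$-cut problem treated there, the number of colors is given, and a term of order $d$ fixes the class sizes. For modularity this term cancels, so the number and the sizes of the parts are selected by the spin glass itself. The scarcity of vertices with small fields, used in Theorem \ref{thm:finite}, is in the spirit of the stability heuristic of Palmer and Pond \cite{PP} for the SK model.
\end{remark}

Section \ref{sec:const} gives a variational formula and explicit bounds for $\Q$, and lists what remains open. These results are proved in Section \ref{sec:constproof}. Theorems \ref{thm:ER}, \ref{thm:reg} and \ref{thm:finite} are proved in Sections \ref{sec:ER}, \ref{sec:reg} and \ref{sec:finite}, respectively. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. The letter $C$ denotes an absolute constant whose value may vary.

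\section{The modularity constant}\label{sec:const}

This section concerns only the Gaussian problem \eqref{eq:def}. All proofs are postponed to Section \ref{sec:constproof}.

\subsection{A variational formula}
The existence of the constants follows from the superadditivity idea of Guerra and Toninelli \cite{GT}.

\begin{lemma}\label{lem:exist}
The limits in \eqref{eq:Q} exist and are finite. Moreover, $\Lambda_k/n\to\Q_k$ in probability.
\end{lemma}

Once the class sizes are fixed, $H$ is a vector spin glass of the kind solved by Panchenko \cite{Pan}. For a probability vector $\rho\in\R^k$, let $v_a=e_a-\rho$ and $D_\rho=\diag(\rho)-\rho\rho^{\sf T}$. Choose $\lambda\in\R^k$, an integer $r\ge1$, numbers $0\le\zeta_0\le\dots\le\zeta_{r-1}$, and symmetric matrices $0=\gamma_0\preceq\dots\preceq\gamma_r=D_\rho$. Let $z_1,\dots,z_r$ be independent centered Gaussian vectors, where $z_j$ has covariance $4(\gamma_j-\gamma_{j-1})$. Define recursively
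\begin{equation}\label{eq:rec}
X_r=\max_{a\le k}\big(\ip{v_a}{z_1+\dots+z_r}+\lambda_a\big),\qquad
X_j=\frac1{\zeta_j}\log\E_{j}\,e^{\zeta_jX_{j+1}} .
\end{equation}
Here $\E_j$ integrates $z_{j+1}$, and $X_j=\E_jX_{j+1}$ if $\zeta_j=0$. Finally, set
\[
\mathcal P_\rho(\lambda,r,\zeta,\gamma)=X_0-\ip{\lambda}{\rho}-\sum_{j=0}^{r-1}\zeta_j\big(\|\gamma_{j+1}\|_F^2-\|\gamma_j\|_F^2\big).
\]

\begin{propo}\label{prop:parisi}
For $k\ge3$,
\[
\Q_k=\sup_\rho\ \inf_{\lambda,r,\zeta,\gamma}\mathcal P_\rho(\lambda,r,\zeta,\gamma),
\]
where $\rho$ ranges over probability vectors in $\R^k$ with positive entries.
\end{propo}

By Theorem \ref{thm:finite}, this is a formula for $\Q$ itself as soon as $k\ge\max(k_*,3)$. Our other results do not use it.

\subsection{Explicit bounds}
Recall that
\[
\Par=\lim_{n\to\infty}\frac1{2n}\E\max_{\tau\in\{\pm1\}^n}\ip{\tau}{W\tau}.
\]
Rounding the top eigenvector of $W$ shows that $\Par\ge2/\pi$ \cite{ALR}. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. For $0<s<1$, set
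\[
u(s)=2\sqrt{s(1-s)}\,\varphi\big(\Phi^{-1}(1-s)\big),
\]
and let $u(0)=u(1)=0$. For $0<s\le1$, set $L(s)=\log(e/s)$.

The next two lemmas hold simultaneously for all subsets of $[n]$, so they can be applied to the classes of an optimal coloring. The first is a replica symmetric bound; bounds of this type for unbalanced cuts appear in \cite{JS,CST}.

\begin{lemma}\label{lem:one}
Fix $\ve>0$. W.h.p., every $S\subseteq[n]$ satisfies $|\En(S)|\le(u(s)+\ve)n$, where $s=|S|/n$. Moreover, $u(s)\le3s^{3/2}L(s)^{1/2}$ for $0<s\le 1$.
\end{lemma}

\begin{lemma}\label{lem:split}
Fix $\ve>0$. W.h.p., every $S\subseteq[n]$ has a partition $S=S^+\cup S^-$ with
\[
\En(S^+)+\En(S^-)\ge\tfrac12\En(S)+(\Par s^{3/2}-\ve)n,\qquad s=|S|/n .
\]
\end{lemma}

These lemmas improve the known constants on both sides, and they show that bisections are not asymptotically optimal.

\begin{propo}\label{prop:bounds}
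We have
\[
\frac{1+\sqrt2}{2}\,\Par\le\Q\le\sup_{0<s<1}\frac{u(s)}s<1.121,
\qquad\text{and}\qquad \Q>\Q_2+0.05 .
\]
\end{propo}

The lower bound is approximately $0.921$. Thus the prediction \eqref{eq:RB} lies within our bounds.

\subsection{Further questions}
We do not prove that the least admissible $k_*$ is $5$, that the optimal parts have equal sizes, or that $\Q$ is close to $0.97$. Proposition \ref{prop:bounds} gives $k_*\ge3$. Our upper bound on $k_*$ is not explicit, because it depends on the gap $\Q-\Q_3$ when this gap is positive. Proposition \ref{prop:parisi} reduces these questions to the analysis of a variational problem.

\section{Proofs of the results in Section \ref{sec:const}}\label{sec:constproof}

We begin with four facts that are used throughout. The Gaussian inequalities that we invoke can be found in \cite{BLM}.

\emph{Concentration.} For symmetric matrices $M,M'$,
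\begin{equation}\label{eq:cov}
\Cov\big(\tr(WM),\tr(WM')\big)=\frac2n\tr(MM').
\end{equation}
Hence $H(\sigma)$ and $\En(S)$ have variance at most $2n$. The maximum of any family of these variables is therefore sub-Gaussian about its mean, with variance proxy $2n$. We also use that $\E\|W\|\le3$, and that $\|W\|\le3$ w.h.p.

\emph{Recoloring.} Let $Y_\sigma$ be the $n\times k$ matrix with columns $\one_{V_a}$. Then $H_X(\sigma)=\tr(Y_\sigma^{\sf T}\Pi X\Pi Y_\sigma)$ and $\|Y_\sigma\|_F^2=n$. If $\sigma$ and $\sigma'$ differ at no more than $\eta n$ vertices, then $\|Y_\sigma-Y_{\sigma'}\|_F^2\le2\eta n$, so
\begin{equation}\label{eq:lip}
|H_X(\sigma)-H_X(\sigma')|\le3\|\Pi X\Pi\|\sqrt\eta\,n .
\end{equation}

\emph{Fixing the class sizes.} Write $\rho(\sigma)=(|V_a|/n)_{a\le k}$. For a probability vector $\rho$, let $\Sigma_n(\rho)$ be the set of colorings with $|V_a|=\lfloor n\rho_a\rfloor$ for all $a<k$. Set
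\[
F_n=\E\Lambda_k,\qquad F_n(\rho)=\E\max_{\sigma\in\Sigma_n(\rho)}H(\sigma).
\]
Any $\sigma$ can be moved into $\Sigma_n(\rho)$ by recoloring at most $n\|\rho(\sigma)-\rho\|_1+k$ vertices. If $\mathcal N$ is a finite $\delta$-net of the simplex in the $\ell^1$ norm, then \eqref{eq:lip} and concentration give
\begin{equation}\label{eq:net}
0\le F_n-\max_{\rho\in\mathcal N}F_n(\rho)\le9\sqrt\delta\,n+o(n).
\end{equation}

\emph{Adding a vertex.} Fix $i\in[n]$. Let $w_i=\Pi e_i$ and $\omega_i=\ip{w_i}{Ww_i}$. Let $\tau$ be a coloring of $[n]\setminus\{i\}$ with classes $B_a$ and proportions $\rho_a=|B_a|/(n-1)$. Define
\[
y_a=\one_{B_a}-\rho_a\one_{[n]\setminus\{i\}},\qquad H^{(i)}(\tau)=\sum_a\ip{y_a}{Wy_a}.
\]
The process $H^{(i)}$ is distributed as $\sqrt{(n-1)/n}$ times the process $H$ on $n-1$ vertices. Let $\sigma$ extend $\tau$ by $\sigma_i=b$, and put $c=e_b-\rho$, so that $|c|^2\le2$. Since $\one_{V_a}=y_a+c_ae_i+\rho_a\one$, we have $\Pi\one_{V_a}=y_a+c_aw_i$. Expanding in the two possible ways,
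\begin{align}
H(\sigma)-H^{(i)}(\tau)&=2\sum_ac_a\ip{w_i}{Wy_a}+|c|^2\omega_i \label{eq:cav1}\\
&=2\sum_ac_a\ip{w_i}{W\Pi\one_{V_a}}-|c|^2\omega_i. \label{eq:cav2}
\end{align}
The vector $w_i$ is orthogonal to every $y_a$, for every $\tau$. By \eqref{eq:cov}, the family of all the variables $\ip{w_i}{Wy_a}$, together with $\omega_i$, is independent of the process $H^{(i)}$. For fixed $\tau$,
\begin{equation}\label{eq:field}
\big(\ip{w_i}{Wy_a}\big)_{a\le k}\sim\mathcal N\big(0,(1-1/n)^2D_\rho\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Take $\tau$ to be a maximizer of $H^{(i)}$ and $b=1$. The right side of \eqref{eq:cav1} then has mean zero. Hence $\sqrt n\,F_n$ is nondecreasing in $n$.

Suppose that $n\rho$ has integer entries. By \eqref{eq:cov}, the covariance of $H$ on $\Sigma_n(\rho)$ is $2n\|R(\sigma,\sigma')\|_F^2$, where
\[
R(\sigma,\sigma')=\frac1n\sum_{i=1}^nv_{\sigma_i}v_{\sigma'_i}^{\sf T}.
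\]
Consider the system on $rn$ vertices, restricted to $\Sigma_n(\rho)^r$. If $R_1,\dots,R_r$ are the overlap matrices of the $r$ blocks, its covariance is
\[
2rn\Big\|\frac1r\sum_\ell R_\ell\Big\|_F^2\le2n\sum_\ell\|R_\ell\|_F^2 .
\]
Equality holds when $\sigma=\sigma'$, since then every $R_\ell$ equals $D_\rho$. The right side is the covariance of a sum of $r$ independent systems on $n$ vertices. Slepian's inequality gives $F_{rn}\ge rF_n(\rho)$. Together with the monotonicity above, this yields $\liminf_NF_N/N\ge F_n(\rho)/n$.

There are at most $(n+1)^k$ such vectors $\rho$. By concentration, one of them satisfies $F_n(\rho)\ge F_n-2\sqrt{kn\log(n+1)}$. Hence $\liminf_NF_N/N\ge\limsup_nF_n/n$, so $\Q_k$ exists. Concentration also gives the convergence in probability. Finally, $\Q_k$ is nondecreasing in $k$ and at most $3$, because $\Lambda_k\le\|W\|n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parisi}]
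Fix $\rho$ with positive entries, and let $H^\rho(\sigma)=\sum_{i,j}W_{ij}\ip{v_{\sigma_i}}{v_{\sigma_j}}$. We use the constrained form of Panchenko's theorem \cite{Pan}, for a spin uniform on $\{v_1,\dots,v_k\}$ and $\xi(x)=2\beta^2x^2$. It states that, as $n\to\infty$ and then $\delta\to0$, the upper and lower limits of
\begin{equation}\label{eq:panch}
\frac1{\beta n}\E\log\Big(k^{-n}\sum_{\sigma:\,\|R(\sigma,\sigma)-D_\rho\|_\infty\le\delta}e^{\beta H^\rho(\sigma)}\Big)
\end{equation}
both equal $\inf\mathcal P^\beta_\rho$. After rescaling by $\beta$, the functional $\mathcal P^\beta_\rho$ differs from $\mathcal P_\rho$ in three ways:
\begin{itemize}
\item the maximum of the numbers $x_a$ in \eqref{eq:rec} is replaced by $\beta^{-1}\log(k^{-1}\sum_ae^{\beta x_a})$;
\item the parameters satisfy $\zeta_{r-1}\le\beta$;
\item the multipliers have the form $\lambda_a=\ip{v_a}{Mv_a}$ for a symmetric matrix $M$.
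\end{itemize}

The third difference is immaterial. Indeed, $v_a(b)^2=(1-2\rho_b)\one(a=b)+\rho_b^2$, and since $k\ge3$, at most one $\rho_b$ equals $1/2$. So diagonal matrices $M$ already produce every $\lambda$ up to an additive constant, and such a constant does not affect the functional. The first difference changes the functional by at most $(\log k)/\beta$. Hence $\inf\mathcal P^\beta_\rho\to\inf\mathcal P_\rho$ as $\beta\to\infty$.

The same identity shows that the $b$-th diagonal entry of $R(\sigma,\sigma)-D_\rho$ is $(1-2\rho_b)(\rho_b(\sigma)-\rho_b)$. So the constraint in \eqref{eq:panch} forces $\|\rho(\sigma)-\rho\|_1=O_\rho(\delta)$. Conversely, the constraint holds on $\Sigma_n(\rho)$ for large $n$. Since $\Pi Y_\sigma=Y_\sigma-\one\rho(\sigma)^{\sf T}$, we also have
\[
|H^\rho(\sigma)-H(\sigma)|\le3\|W\|\,|\rho(\sigma)-\rho|\,n .
\]
By \eqref{eq:lip}, the quantity \eqref{eq:panch} is therefore within $(\log k)/\beta+O_\rho(\sqrt\delta)+o(1)$ of $F_n(\rho)/n$. It follows that $F_n(\rho)/n\to\inf\mathcal P_\rho$. We conclude by applying \eqref{eq:net} with nets that consist of positive vectors.
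\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Fix $s\in(0,1)$ with $sn$ an integer. Let $x=\Pi\one_S$ and $y=\Pi\one_{S'}$, where $|S|=|S'|=sn$. Then $|x|^2=|y|^2=ns(1-s)$, and \eqref{eq:cov} gives
\[
\Var\big(\En(S)-\En(S')\big)=\frac4n\big(|x|^4-\ip xy^2\big)\le4s(1-s)|x-y|^2 .
\]
Let $g$ be a standard Gaussian vector and $z=\Phi^{-1}(1-s)$. By the Sudakov--Fernique inequality,
\[
\E\max_{|S|=sn}\En(S)\le2\sqrt{s(1-s)}\;\E\max_{|S|=sn}\sum_{i\in S}g_i
\le2\sqrt{s(1-s)}\;n\big(\E(g_1-z)_++sz\big)=nu(s).
\]
The first claim follows from concentration, a union bound over $|S|$, and the symmetry $W\mapsto-W$.

For the second, note that $\varphi(z)/s=\E[g_1\mid g_1>z]$. By Jensen's inequality, $e^{t\varphi(z)/s}\le e^{t^2/2}/s$ for all $t>0$. Optimizing in $t$ gives $\varphi(z)\le s\sqrt{2\log(1/s)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
We use the multiple peaks property of the SK model \cite{Cha09,CHL}. It states that for each fixed $r$, with probability tending to $1$ as $N\to\infty$, the model on $N$ spins has $r$ configurations with pairwise inner products at most $N/r$ in absolute value, each with $\ip\tau{W\tau}\ge2(\Par-1/r)N$. Averaging over such configurations improves concentration. This device is due to Subag \cite{Sub}, and it was used for lower tails in \cite{HS}.

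Choose $r\ge8/\ve^2$ with $2/r+6\sqrt{2/r}\le\ve$. For a set $S$ of size $N=sn$, let
\[
M_S=\max\frac1r\sum_{\ell=1}^r\ip{\tau^\ell}{W\tau^\ell}.
\]
The maximum is over $\tau^1,\dots,\tau^r\in\{\pm1\}^S$, extended by zero, such that $|\ip{\tau^\ell}{\tau^{\ell'}}|\le N/r$ for $\ell\ne\ell'$. By the multiple peaks property and scaling, there is $N_0$ such that for $N\ge N_0$ the median of $M_S$ is at least $2(\Par-1/r)s^{3/2}n$.

By \eqref{eq:cov}, each average in the definition of $M_S$ has variance at most $4n/r$. So $M_S$ falls below its median by $\ve n$ with probability at most $e^{-\ve^2rn/8}\le e^{-n}$. By a union bound, w.h.p.\ this happens for no $S$ with $|S|\ge N_0$. We work on this event and assume that $\|W\|\le3$.

Take a tuple that attains $M_S$. Its Gram matrix has norm at most $2N$, so $\sum_\ell\ip{\tau^\ell}\one^2\le2N^2$. Thus the average of $|\ip{\tau^\ell}\one|$ is at most $n\sqrt{2/r}$. Also,
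\[
|\ip{\Pi\tau^\ell}{W\Pi\tau^\ell}-\ip{\tau^\ell}{W\tau^\ell}|\le6|\ip{\tau^\ell}\one| .
\]
Averaging over $\ell$, we find a member $\tau$ of the tuple with $\ip{\Pi\tau}{W\Pi\tau}\ge2(\Par s^{3/2}-\ve)n$. Define $S^\pm$ by $\one_{S^\pm}=(\one_S\pm\tau)/2$. Then
\[
\En(S^+)+\En(S^-)=\tfrac12\En(S)+\tfrac12\ip{\Pi\tau}{W\Pi\tau},
\]
which gives the claim. If $|S|<N_0$, then $|\En(S)|\le3N_0$, and the trivial partition works for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Applying Lemma \ref{lem:split} to $S=[n]$ gives $\Q_2\ge\Par$. Next, apply it to both classes of an optimal $2$-coloring. Since $s^{3/2}+(1-s)^{3/2}\ge2^{-1/2}$, we obtain
\begin{equation}\label{eq:Q4}
\Q_4\ge\frac{\Q_2}2+\frac{\Par}{\sqrt2}.
\end{equation}
This proves the lower bound on $\Q$. Lemma \ref{lem:one} gives $\Q_2\le2\varphi(0)=\sqrt{2/\pi}$. Combining this with \eqref{eq:Q4} and $\Par\ge2/\pi$,
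\[
\Q_4-\Q_2\ge\frac{\sqrt2}\pi-\frac1{\sqrt{2\pi}}>0.05 .
\]

Summing Lemma \ref{lem:one} over the classes gives $\Q_k\le\sup_su(s)/s$ for every $k$. For $s=1-\Phi(z)$, the logarithm of $u(s)/s$ is
\[
\psi(z)=\log(2\varphi(z))+\tfrac12\log\Phi(z)-\tfrac12\log(1-\Phi(z)).
\]
The second derivatives of $\log\Phi$ and $\log(1-\Phi)$ lie in $(-1,0)$, so $\psi''\le-1/2$. Hence $\sup\psi\le\psi(z_0)+\psi'(z_0)^2$ for every $z_0$. At $z_0=0.88$ we have $\varphi(z_0)=0.27086\ldots$ and $\Phi(z_0)=0.81057\ldots$. These values give $e^{\psi(z_0)}<1.1207$ and $|\psi'(z_0)|<0.003$, and the bound $1.121$ follows.
\end{proof}

\section{Proof of Theorem \ref{thm:ER}}\label{sec:ER}

Let $A$ be the adjacency matrix of $G$. Set $d=np(1-p)$, which we may assume is at least $1$, and
\[
X=\frac{A-p(\one\one^{\sf T}-I)}{\sqrt d}.
\]
The entries $X_{ij}$, $i<j$, are independent and centered. They have variance $1/n$ and satisfy $|X_{ij}|\le d^{-1/2}$. Our first lemma removes the random volumes from the objective. The second is the Gaussian comparison.

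\begin{lemma}\label{lem:vol}
We have $2m/(n^2p)\to1$ in probability. Moreover, w.h.p.\ every coloring $\sigma$ satisfies
\[
|2m\,q_\sigma(G)-\sqrt d\,H_X(\sigma)|\le4n .
\]
\end{lemma}

\begin{lemma}\label{lem:lind}
We have $\Var\Lambda_k(X)\le Cn$ and
\[
|\E\Lambda_k(X)-\E\Lambda_k(W)|\le C(1+\log k)\,d^{-1/6}n .
\]
\end{lemma}

We first deduce the theorem. By Lemmas \ref{lem:lind} and \ref{lem:exist}, w.h.p.\ $\Lambda_k(X)/n$ is within $C(1+\log k)d^{-1/6}$ of $\Q_k$. By Lemma \ref{lem:vol}, w.h.p.
\[
\Big|\frac{2m}{n\sqrt d}\,q_{\le k}(G)-\frac{\Lambda_k(X)}n\Big|\le\frac4{\sqrt d},
\qquad
\frac{2m}{n\sqrt d}=(1+o(1))\sqrt{\frac{np}{1-p}} .
\]
This proves the claim for $q_{\le k}$. The claim for $q^*$ follows from \eqref{eq:DT}, by applying the first claim with a large fixed $k$ and a smaller $\ve$. It remains to prove the two lemmas.

\subsection{Proof of Lemma \ref{lem:vol}}
The number $m$ is binomial with mean $\binom n2p\to\infty$, which gives the first claim. Let $\mathbf z=A\one$ be the vector of degrees, and let $B=A-\mathbf z\mathbf z^{\sf T}/(2m)$. Then $2m\,q_\sigma(G)=\sum_a\ip{\one_{V_a}}{B\one_{V_a}}$. Since $B\one=0$,
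\[
B=\Pi B\Pi=\sqrt d\,\Pi X\Pi-p\,\Pi-\frac{(\Pi\mathbf z)(\Pi\mathbf z)^{\sf T}}{2m},
\qquad \Pi\mathbf z=\sqrt d\,\Pi X\one .
\]
The term $p\Pi$ contributes at most $pn$ in absolute value. By the Cauchy--Schwarz inequality, the last term contributes at most $nd|X\one|^2/(2m)$. Now
\[
|X\one|^2=2\sum_eX_e^2+2\sum_{\{e,f\}}X_eX_f,
\]
where $e$ runs over pairs of vertices, and $\{e,f\}$ over unordered couples of pairs that share exactly one vertex. The summands are uncorrelated. So $|X\one|^2$ has mean $n-1$ and variance at most $2n/d+2n\le4n$. Hence w.h.p.\ $|X\one|^2\le2n$ and $2m\ge n^2p/2$. On this event the total error is at most $pn+4(1-p)n\le4n$. \qed

\subsection{Proof of Lemma \ref{lem:lind}}
We have $H_X(\sigma)=\sum_{i,j}X_{ij}f_{ij}(\sigma)$, where
\[
f_{ij}(\sigma)=\ip{e_{\sigma_i}-\rho(\sigma)}{e_{\sigma_j}-\rho(\sigma)},\qquad |f_{ij}|\le2 .
\]
Changing $X_{ij}=X_{ji}$ by $t$ changes $\Lambda_k(X)$ by at most $4|t|$. The variance bound follows from the Efron--Stein inequality.

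Deleting the diagonal of $W$ changes $\E\Lambda_k(W)$ by at most $C\sqrt n$, so we may assume that this diagonal vanishes. For $\beta>0$, let
\[
\Psi(X)=\frac1\beta\log\sum_{\sigma\in[k]^n}e^{\beta H_X(\sigma)} .
\]
Then $0\le\Psi-\Lambda_k\le n(\log k)/\beta$. The third derivative of $\Psi$ in the variable $X_{ij}$, $i<j$, is $\beta^2$ times the third cumulant of $2f_{ij}$ under the Gibbs measure. It is therefore bounded by $C\beta^2$.

We now replace the variables $X_{ij}$ by $W_{ij}$ one at a time, as in \cite{Cha05,Sen}. Their first two moments agree, so Taylor's formula gives
\[
|\E\Psi(X)-\E\Psi(W)|\le C\beta^2\sum_{i<j}\big(\E|X_{ij}|^3+\E|W_{ij}|^3\big)
\le C\beta^2n\big(d^{-1/2}+n^{-1/2}\big).
\]
Since $d\le n$, the choice $\beta=d^{1/6}$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

Fix a probability vector $\rho\in\R^k$. The quantity $\theta_n=\sum_a\rho_a(\sigma)^2$ is constant on $\Sigma_n(\rho)$. Write $T^\sigma_{ij}=\one(\sigma_i=\sigma_j)$. We apply the comparison theorem for random regular hypergraphs in \cite{Sen}, with edges of size two, $f(x,y)=\one(x=y)$, and configuration space $\Sigma_n(\rho)$. It states that w.h.p.
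\begin{equation}\label{eq:sen}
\frac1n\max_{\Sigma_n(\rho)}\sum_{i,j}A_{ij}T^\sigma_{ij}
=d\,\theta_n+\frac{\sqrt d}n\,\E\max_{\Sigma_n(\rho)}\Big[\sum_{i,j}W_{ij}T^\sigma_{ij}-\frac2n\sum_{i,j}(W\one)_iT^\sigma_{ij}\Big]+o_d(\sqrt d).
\end{equation}
Here the error is bounded in absolute value by a deterministic function of $d$ that is $o(\sqrt d)$ as $d\to\infty$.

Expanding $H(\sigma)=\tr(W\Pi T^\sigma\Pi)$ shows that the bracket equals $H(\sigma)-\theta_n\ip\one{W\one}$. The subtracted term is centered and does not depend on $\sigma$. Since $G$ is regular, we also have $n^{-1}\sum_{i,j}A_{ij}T^\sigma_{ij}-d\theta_n=d\,q_\sigma(G)$. Thus \eqref{eq:sen} reads
\begin{equation}\label{eq:regrho}
\sqrt d\max_{\sigma\in\Sigma_n(\rho)}q_\sigma(G)=\frac{F_n(\rho)}n+o_d(1).
\end{equation}

Let $\mathcal N$ be a finite $\delta$-net of the simplex. Regularity gives $q_\sigma(G)=H_A(\sigma)/(nd)$, and Friedman's theorem \cite{Fri} gives $\|\Pi A\Pi\|\le3\sqrt d$ w.h.p. By \eqref{eq:lip}, restricting the colorings to $\bigcup_{\rho\in\mathcal N}\Sigma_n(\rho)$ lowers $\sqrt d\,q_{\le k}(G)$ by at most $9\sqrt\delta+o(1)$. Combining this with \eqref{eq:regrho} and \eqref{eq:net}, we find that w.h.p.
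\[
|\sqrt d\,q_{\le k}(G)-\Q_k|\le18\sqrt\delta+o_d(1)+o(1).
\]
Choose $\delta$ small and then $d$ large. The claim for $q^*$ again follows from \eqref{eq:DT}. \qed

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

There is nothing to prove if $\Q=\Q_3$. So assume that $\kappa=(\Q-\Q_3)/2$ is positive. Then $\Q_K\ge\Q_3+\kappa$ for all large $K$. For the rest of the section, fix $K\ge4$ such that
\begin{equation}\label{eq:hyp}
\Q_K\ge\Q_3+\kappa\qquad\text{and}\qquad\Q_K>\Q_{K-1}.
\end{equation}
We will bound $K$ in terms of $\kappa$ alone. This shows that the sequence $(\Q_k)$ is eventually constant, which is the theorem.

Let $\sigma^*$ maximize $H$ over $[K]^n$, with classes labeled so that $|V_1|\ge\dots\ge|V_K|$. Ties between maximizers are broken lexicographically. Set
\[
\rho_a=\frac{|V_a|}n,\qquad s_j=\sum_{a\ge j}\rho_a,\qquad\alpha=\rho_K .
\]
The first lemma shows that the class sizes decay quickly.

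\begin{lemma}\label{lem:tail}
There are a number $\alpha_K>0$, depending on $K$, and an absolute constant $C_0$ such that w.h.p.\ $\alpha\ge\alpha_K$ and
\begin{equation}\label{eq:tail}
s_j\le C_0\,\rho_jL(\rho_j)^2\qquad\text{for all }j\le K .
\end{equation}
\end{lemma}

Next we measure the gain from inserting a vertex. For $i\in[n]$, let $\tau^i$ be the maximizer of $H^{(i)}$ over $K$-colorings, chosen by the same rule. Let $\rho^i_1\ge\dots\ge\rho^i_K$ be its proportions, and let $y_a^i$ be the associated vectors from Section \ref{sec:constproof}. Define
\[
g^i_a=\ip{w_i}{Wy^i_a},\qquad
\Gamma_i=2\sum_{a=1}^K\rho^i_a\Big(\max_bg^i_b-g^i_a\Big)\ge0 .
\]
The following two lemmas say that $\Gamma_i$ is small on the smallest class, but is rarely small overall.

\begin{lemma}\label{lem:small}
W.h.p.,
\[
\frac1{|V_K|}\sum_{i\in V_K}\Gamma_i\le7K\sqrt{\alpha L(\alpha)} .
\]
\end{lemma}

\begin{lemma}\label{lem:rare}
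There is a constant $C_\kappa$, depending only on $\kappa$, such that for every $\eta>0$,
\[
\limsup_{n\to\infty}\ \E\Big[\frac1n\sum_{i=1}^n(\Gamma_i+\eta)^{-5/2}\Big]\le C_\kappa .
\]
\end{lemma}

Given these lemmas, we finish the proof. Take $\eta=\sqrt{\alpha_K}$. By Lemma \ref{lem:rare} and Markov's inequality, for large $n$ we have
\begin{equation}\label{eq:markov}
\frac1n\sum_{i=1}^n(\Gamma_i+\eta)^{-5/2}\le3C_\kappa
\end{equation}
with probability at least $1/2$. Fix an outcome on which \eqref{eq:markov} and the conclusions of Lemmas \ref{lem:tail} and \ref{lem:small} all hold.

Since $\rho_j\ge\alpha$, inequality \eqref{eq:tail} gives
\[
s_{j+1}=s_j-\rho_j\le s_j\Big(1-\frac1{C_0L(\alpha)^2}\Big).
\]
As $s_1=1$ and $s_K=\alpha$, it follows that
\begin{equation}\label{eq:Klog}
K\le1+C_0L(\alpha)^3 .
\end{equation}
Now keep only the terms $i\in V_K$ in \eqref{eq:markov}, and apply Jensen's inequality. Using Lemma \ref{lem:small} and $\eta\le K\sqrt{\alpha L(\alpha)}$, we obtain
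\[
\alpha\big(8K\sqrt{\alpha L(\alpha)}\big)^{-5/2}\le3C_\kappa .
\]
With \eqref{eq:Klog}, this gives
\[
\alpha^{-1/4}\le C\,C_\kappa\,L(\alpha)^{35/4}.
\]
Hence $\alpha\ge\alpha_0$ for some $\alpha_0>0$ that depends only on $\kappa$. Since $\alpha\le1/K$, we conclude that $K\le1/\alpha_0$. This proves Theorem \ref{thm:finite}, and we turn to the three lemmas.

\subsection{Proof of Lemma \ref{lem:tail}}
By Lemma \ref{lem:exist}, w.h.p.\ $\Lambda_K-\Lambda_{K-1}\ge(\Q_K-\Q_{K-1})n/2$. By \eqref{eq:lip}, giving the vertices of $V_K$ the color $1$ changes $H$ by at most $9\sqrt\alpha\,n$ when $\|W\|\le3$. So w.h.p.
\[
\alpha\ge\alpha_K:=\Big(\frac{\Q_K-\Q_{K-1}}{18}\Big)^2 .
\]
Choose $\ve>0$, depending on $K$, such that
\begin{equation}\label{eq:eps}
2K\ve\le\Big(\frac1{68}-\frac1{70}\Big)\frac{s^{3/2}}{L(s)^{1/2}}\qquad\text{for all }s\in[\alpha_K,1].
\end{equation}
We work on the event where $\alpha\ge\alpha_K$ and Lemmas \ref{lem:one} and \ref{lem:split} hold with this $\ve$.

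Fix $j$. Write $S=V_j\cup\dots\cup V_K$ and $s=s_j$, and note that $L(s)\le L(\rho_j)$. Choose $N=2^t$ with $144L(s)\le N<288L(s)$. If $K-j+1\le N$, then $s\le N\rho_j\le288\rho_jL(\rho_j)$, which implies \eqref{eq:tail}.

Suppose instead that $N<K-j+1$. Starting from $S$, split every current set by Lemma \ref{lem:split}, and do this for $t$ rounds. Let $nT_\ell$ be the sum of $\En$ over the $2^\ell$ sets present after $\ell$ rounds. Lemma \ref{lem:one} and the convexity of $x\mapsto x^{3/2}$ give
\[
T_0\ge-3s^{3/2}L(s)^{1/2}-\ve,\qquad
T_{\ell+1}\ge\tfrac12T_\ell+\Par\,2^{-\ell/2}s^{3/2}-2^\ell\ve .
\]
Iterate, and keep only the gain from the last round. Since $\Par\ge1/2$,
\[
T_t\ge s^{3/2}\Big(\frac1{2\sqrt N}-\frac{3L(s)^{1/2}}N\Big)-N\ve
\ge\frac{s^{3/2}}{4\sqrt N}-N\ve
\ge\frac{s^{3/2}}{68L(s)^{1/2}}-K\ve .
\]
These $N$ sets, together with $V_1,\dots,V_{j-1}$, form a partition into at most $K$ parts. The optimality of $\sigma^*$ gives $nT_t\le\sum_{a\ge j}\En(V_a)$. The function $xL(x)$ is increasing on $(0,1]$, so Lemma \ref{lem:one} yields
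\[
\frac1n\sum_{a\ge j}\En(V_a)\le3s\sqrt{\rho_jL(\rho_j)}+K\ve .
\]
By \eqref{eq:eps}, the last two displays imply $s\le210^2\rho_jL(\rho_j)L(s)$. This proves \eqref{eq:tail} with $C_0=210^2$. \qed

\subsection{Proof of Lemma \ref{lem:small}}
Let $\omega=\max_i|\omega_i|$. Each $\omega_i$ is a centered Gaussian variable with variance at most $2/n$, so $\omega\to0$ in probability. Set
\[
\Delta_i=\Lambda_K-H^{(i)}(\tau^i).
\]
Extend $\tau^i$ by giving $i$ a color $b$ that maximizes $g^i_b$. Then \eqref{eq:cav1} shows that
\begin{equation}\label{eq:lower}
\Gamma_i\le\Delta_i+2\omega .
\end{equation}

To bound $\Delta_i$ from above, consider the fields in the optimal coloring,
\[
h_{i,a}=\ip{w_i}{W\Pi\one_{V_a}}=(\Pi W\Pi\one_{V_a})_i .
\]
Because $\Pi\one=0$, we have $\sum_ah_{i,a}=0$. Let $i\in V_K$. Moving $i$ to a class $V_a$ with $a\ne K$ changes $H$ by $2(h_{i,a}-h_{i,K}+\omega_i)$, and this change cannot be positive. Therefore
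\begin{equation}\label{eq:stable}
h_{i,K}-h_{i,a}+\omega\ge0\qquad\text{for all }a\le K .
\end{equation}
Let $\tau$ be the restriction of $\sigma^*$ to $[n]\setminus\{i\}$, and let $\rho'$ be its vector of proportions. We have $H^{(i)}(\tau^i)\ge H^{(i)}(\tau)$. Using \eqref{eq:cav2}, then \eqref{eq:stable} and $\rho'_a\le1$, we get
\[
\Delta_i\le2\sum_a\rho'_a(h_{i,K}-h_{i,a})+2\omega
\le2\sum_a(h_{i,K}-h_{i,a}+\omega)+2\omega
=2Kh_{i,K}+(2K+2)\omega .
\]
Finally, $\sum_{i\in V_K}h_{i,K}=\En(V_K)$. By \eqref{eq:lower} and Lemma \ref{lem:one}, for any fixed $\ve>0$, w.h.p.
\[
\frac1{|V_K|}\sum_{i\in V_K}\Gamma_i\le6K\sqrt{\alpha L(\alpha)}+\frac{2K\ve}\alpha+(2K+4)\omega .
\]
Since $\alpha\ge\alpha_K$ w.h.p., the lemma follows by taking $\ve$ small enough in terms of $\alpha_K$. \qed

\subsection{Proof of Lemma \ref{lem:rare}}
We first show that there are four large classes. By \eqref{eq:hyp}, w.h.p.\ $\Lambda_K-\Lambda_3\ge\kappa n/2$. Giving the vertices of $V_4\cup\dots\cup V_K$ the color $1$ and applying \eqref{eq:lip}, we find that w.h.p.\ $s_4\ge(\kappa/18)^2$. Now use \eqref{eq:tail} and the fact that $xL(x)^2\to0$ as $x\to0$. They show that there is $c>0$, depending only on $\kappa$, such that $\rho_4\ge c$ w.h.p. The law of $\rho^i$ is that of $\rho$ for the system on $n-1$ vertices. Hence
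\begin{equation}\label{eq:four}
\max_i\P(\rho_4^i<c)\to0 .
\end{equation}

Fix $i$, condition on the process $H^{(i)}$, and suppose that $\rho^i_4\ge c$. By \eqref{eq:field} and the independence noted before it, $g^i$ is conditionally a centered Gaussian vector with covariance $(1-1/n)^2D_{\rho^i}$. For $t\in\R^3$, write
\[
\sum_{a\le3}t_a(g^i_a-g^i_4)=\ip f{g^i},\qquad f=(t_1,t_2,t_3,-t_1-t_2-t_3,0,\dots,0).
\]
With $\bar f=\ip{\rho^i}f$, and using $f_1+\dots+f_4=0$,
\[
\ip f{D_{\rho^i}f}=\sum_a\rho^i_a(f_a-\bar f)^2\ge c\sum_{a\le4}(f_a-\bar f)^2\ge c\sum_{a\le4}f_a^2\ge c|t|^2 .
\]
So the covariance of $(g^i_a-g^i_4)_{a\le3}$ is at least $(c/4)I$, and its density is at most $Cc^{-3/2}$. On the other hand,
\[
\Gamma_i\ge2c\sum_{a\le4}\Big(\max_bg^i_b-g^i_a\Big)\ge2c\max_{a\le3}|g^i_a-g^i_4| .
\]
It follows that $\P(\Gamma_i\le x\mid H^{(i)})\le Cc^{-9/2}x^3$ for all $x>0$. Integrating, we obtain $\E[\Gamma_i^{-5/2}\mid H^{(i)}]\le C_\kappa$ on the event $\{\rho^i_4\ge c\}$, where $C_\kappa$ depends only on $c$. Therefore
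\[
\E(\Gamma_i+\eta)^{-5/2}\le C_\kappa+\eta^{-5/2}\,\P(\rho^i_4<c),
\]
and \eqref{eq:four} completes the proof. \qed

\begin{thebibliography}{BGLL08}

\bibitem[ALR87]{ALR} M. Aizenman, J. L. Lebowitz and D. Ruelle, \emph{Some rigorous results on the Sherrington--Kirkpatrick spin glass model}, Comm. Math. Phys. \textbf{112} (1987).

\bibitem[BGLL08]{BGLL} V. D. Blondel, J.-L. Guillaume, R. Lambiotte and E. Lefebvre, \emph{Fast unfolding of communities in large networks}, J. Stat. Mech. (2008), P10008.

\bibitem[BLM13]{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem[B+08]{Bra} U. Brandes, D. Delling, M. Gaertler, R. G\"orke, M. Hoefer, Z. Nikoloski and D. Wagner, \emph{On modularity clustering}, IEEE Trans. Knowl. Data Eng. \textbf{20} (2008).

\bibitem[Cha05]{Cha05} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.

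\bibitem[Cha09]{Cha09} S. Chatterjee, \emph{Disorder chaos and multiple valleys in spin glasses}, arXiv:0907.3381.

\bibitem[CHL18]{CHL} W.-K. Chen, M. Handschy and G. Lerman, \emph{On the energy landscape of the mixed even $p$-spin model}, Probab. Theory Related Fields \textbf{171} (2018).

\bibitem[CST22]{CST} A. Chen, J. Shi and L. Trevisan, \emph{Cut sparsification of the clique beyond the Ramanujan bound: a separation of cut versus spectral sparsification}, Proceedings of SODA, 2022.

\bibitem[DMS17]{DMS} A. Dembo, A. Montanari and S. Sen, \emph{Extremal cuts of sparse random graphs}, Ann. Probab. \textbf{45} (2017), 1190--1217.

\bibitem[DT11]{DT} T. N. Dinh and M. T. Thai, \emph{Finding community structure with performance guarantees in scale-free networks}, Proceedings of IEEE SocialCom, 2011.

\bibitem[Fri08]{Fri} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008).

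\bibitem[GSA04]{GSA} R. Guimer\`a, M. Sales-Pardo and L. A. N. Amaral, \emph{Modularity from fluctuations in random graphs and complex networks}, Phys. Rev. E \textbf{70} (2004).

\bibitem[GT02]{GT} F. Guerra and F. L. Toninelli, \emph{The thermodynamic limit in mean field spin glass models}, Comm. Math. Phys. \textbf{230} (2002).

\bibitem[HS23]{HS} B. Huang and M. Sellke, \emph{A constructive proof of the spherical Parisi formula}, arXiv preprint, 2023.

\bibitem[JS21]{JS} A. Jagannath and S. Sen, \emph{On the unbalanced cut problem and the generalized Sherrington--Kirkpatrick model}, Ann. Inst. Henri Poincar\'e D \textbf{8} (2021).

\bibitem[MS18]{MS18} C. McDiarmid and F. Skerman, \emph{Modularity of regular and treelike graphs}, J. Complex Netw. \textbf{6} (2018).

\bibitem[MS20]{MS20} C. McDiarmid and F. Skerman, \emph{Modularity of Erd\H{o}s--R\'enyi random graphs}, Random Structures Algorithms \textbf{57} (2020).

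\bibitem[NG04]{NG} M. E. J. Newman and M. Girvan, \emph{Finding and evaluating community structure in networks}, Phys. Rev. E \textbf{69} (2004).

\bibitem[OPR17]{PPR} L. Ostroumova Prokhorenkova, P. Pra{\l}at and A. Raigorodskii, \emph{Modularity of complex networks models}, Internet Math. (2017).

\bibitem[Pan18]{Pan} D. Panchenko, \emph{Free energy in the mixed $p$-spin models with vector spins}, Ann. Probab. \textbf{46} (2018).

\bibitem[PP79]{PP} R. G. Palmer and C. M. Pond, \emph{Internal field distributions in model spin glasses}, J. Phys. F \textbf{9} (1979).

\bibitem[RB06]{RB} J. Reichardt and S. Bornholdt, \emph{When are networks truly modular?}, Physica D \textbf{224} (2006).

\bibitem[RS25]{RS} K. Rybarczyk and M. Sulkowska, \emph{New bounds on the modularity of $G(n,p)$}, arXiv preprint, 2025.

\bibitem[Sen18]{Sen} S. Sen, \emph{Optimization on sparse random hypergraphs and spin glasses}, Random Structures Algorithms \textbf{53} (2018).

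\bibitem[Sub24]{Sub} E. Subag, \emph{Free energy landscapes in spherical spin glasses}, Duke Math. J. \textbf{173} (2024).

\end{thebibliography}

\end{document}
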